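\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\JJ{{\mathcal J}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Theta graphs and fault-tolerant spanners]
{On theta graphs and fault-tolerant spanners \\ in the even case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graphs in which no two vertices are joined by $t$ internally disjoint
paths of a given even length $\ell\ge4$. We prove that they have
$O(\sqrt t\,n^{1+1/\ell})$ edges when $n$ exceeds a fixed power of $t$, and that
this is the right order when also $t\ge C\log n$. This improves the factor
$t^{1-1/\ell}$ of Bukh and Tait, which is sharp for odd $\ell$.
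A related count of paths shows that for even $k\geq 4$ every weighted graph has a
$(2k-1)$-spanner that tolerates $f$ edge faults and has
$O(f^{1/2-1/(2k)}n^{1+1/k}+fn)$ edges. This closes the gap left by Bodwin, Dinitz
and Robelle.
\end{abstract}

\maketitle

\section{The Tur\'an number of theta graphs}

Let $\ex(n,F)$ be the largest number of edges in an $n$-vertex graph with no copy
of $F$. The \emph{theta graph} $\Theta_{\ell,t}$ consists of $t$ internally
disjoint paths of length $\ell$ with the same two ends, so
$\Theta_{\ell,2}=C_{2\ell}$. We regard $\ell$ as fixed. Implied constants may
depend on $\ell$, but not on $t$ or $n$.

Extending the even cycle theorem of Bondy and Simonovits~\cite{BS}, Faudree and
Simonovits~\cite{FS} proved that $\ex(n,\Theta_{\ell,t})\le c(\ell,t)n^{1+1/\ell}$.
Conlon~\cite{Con} showed that the exponent of $n$ is correct when $t$ is large.
The dependence on $t$ was studied by Bukh and Tait~\cite{BT}. For large $t$ and
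$n\to\infty$ they obtained
\begin{align}
\ex(n,\Theta_{\ell,t})&=O(t^{1-1/\ell}n^{1+1/\ell}) &&\text{for every $\ell$},\label{bt1}\\
\ex(n,\Theta_{\ell,t})&=\Omega(t^{1-1/\ell}n^{1+1/\ell}) &&\text{for odd $\ell$},\label{bt2}\\
\ex(n,\Theta_{\ell,t})&=\Omega(t^{1/\ell}n^{1+1/\ell}) &&\text{for even $\ell$}.\label{bt3}
\end{align}
For $\ell=2$ the bounds agree, see F\"uredi~\cite{F96}. Bukh and Tait left open
whether \eqref{bt1} is tight for even $\ell\ge4$ and asked to close the gap
between \eqref{bt1} and \eqref{bt3}. We know of no later improvement of either
bound.

In Sections~\ref{sec-bundles} and~\ref{sec-small} we show that \eqref{bt1} is not
tight for any even $\ell\geq4$.

\begin{thm}\label{thm-upper}
For every even $\ell\ge4$ there is an $A=A(\ell)$ such that for all $t\ge2$ and
$n\ge t^A$,
\begin{equation}\label{upper}
\ex(n,\Theta_{\ell,t})=O(\sqrt t\,n^{1+1/\ell}).
\end{equation}
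\end{thm}

Section~\ref{sec-lower} contains a matching construction.

\begin{thm}\label{thm-lower}
For every even $\ell\ge4$ there is a $C=C(\ell)$ such that for $n\geq2$ and
$C\log n\le t\le n^{1/(3\ell)}$,
\begin{equation}\label{lower}
\ex(n,\Theta_{\ell,t})=\Omega(\sqrt t\,n^{1+1/\ell}).
\end{equation}
\end{thm}

Thus the order of magnitude is $\sqrt t\,n^{1+1/\ell}$ for
$C\log n\le t\le n^{\varepsilon}$, where $\varepsilon=\varepsilon(\ell)>0$, and
the factor $\sqrt t$ in Theorem~\ref{thm-upper} is best possible. We were not able
to prove \eqref{lower} when $t$ is fixed and $n\to\infty$. In that range
\eqref{upper} applies, but \eqref{bt3} remains the best lower bound known to us.

Our plan comes from the work of F\"uredi and \"Ozkahya~\cite{FO} on Berge cycles.
They separate the pairs covered more than once from the others. In the sparse part
they obtain a cycle of prescribed length by walking along one level of a rooted
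tree and returning through a common ancestor, as in~\cite{BS}. We separate paths
according to how many disjoint paths share their ends, and build the $t$ paths of a
theta graph by walks of the same kind. Discarding the paths with an overcrowded
subpath is an idea from~\cite{FS,CJL}, and common ancestors are found with
F\"uredi's intersection semilattice lemma~\cite{F83}. The new steps are
Lemmas~\ref{lem-short} and~\ref{lem-long}. In the second, a parity argument in the
semilattice produces a theta graph with paths of \emph{even} length.

\section{Spanners that tolerate edge faults}

Let $G$ be a graph with positive edge weights. A spanning subgraph $H$ is an
\emph{$f$-edge-fault-tolerant ($f$-EFT) $(2k-1)$-spanner} if
\[
\dist_{H-F}(u,v)\le(2k-1)\dist_{G-F}(u,v)
\]
for all vertices $u,v$ and every set $F$ of at most $f$ edges. Let $s(n,k,f)$ be
the least number such that every $n$-vertex weighted graph has such a spanner with
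at most this many edges. Here $f\geq 1$, and implied constants may depend on $k$.

Chechik, Langberg, Peleg and Roditty~\cite{CLPR} proved that
$s(n,k,f)=O(fn^{1+1/k})$. The factor $f$ was lowered to $f^{1-1/k}$
in~\cite{BDPW,BP}. Assuming the girth conjecture of Erd\H os, the construction
of~\cite{BDPW} and the trivial bound $\Omega(fn)$ give, for $k\geq3$ and $f\le n$,
\begin{equation}\label{eft-lower}
s(n,k,f)=\Omega(f^{1/2-1/(2k)}n^{1+1/k}+fn).
\end{equation}
Bodwin, Dinitz and Robelle~\cite{BDR} matched \eqref{eft-lower} for odd $k$. For
even $k$ they proved $s(n,k,f)=O(f^{1/2}n^{1+1/k}+fn)$. This is sharp for $k=2$,
and for larger even $k$ they left the factor $f^{1/(2k)}$ as an open problem. We
are not aware of an earlier solution.

\begin{thm}\label{thm-eft}
For every even $k\ge4$,
\begin{equation}\label{eft}
s(n,k,f)=O(f^{1/2-1/(2k)}n^{1+1/k}+fn).
\end{equation}
\end{thm}

So $k=2$ is the only exception to the formula in \eqref{eft-lower}. The upper bound
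is unconditional. Its sharpness rests on the girth conjecture, as it does already
without faults.

Both problems come down to the number of paths between two vertices. In both, the
saving comes from the fact that two consecutive inner vertices of a typical path
cannot both have many replacements. The proof of Theorem~\ref{thm-eft}, in
Section~\ref{sec-eft}, does not depend on the other sections.

\section{Bundles of paths in $\Theta_{\ell,t}$-free graphs}\label{sec-bundles}

Write $\ell=2h$. We first pass to nearly regular graphs, following Erd\H os and
Simonovits~\cite{ES}.

\begin{prop}\label{prop-reg}
For every $\kappa>0$ there are $A'$ and $C'$, depending on $\ell$ and $\kappa$,
with the following property. Let $G$ be a $\Theta_{\ell,t}$-free bipartite graph
with $n$ vertices, maximum degree at most $\Delta$, and at least $\kappa n\Delta$
edges. If $\Delta\ge t^{A'}$, then $\Delta\le C'\sqrt t\,n^{1/\ell}$.
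\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-upper} from Proposition~\ref{prop-reg}]
Put $\alpha=1/(2\ell)$ and fix an integer $M$ with
$4^{1+\alpha}M^{-\alpha}\le1/2$. Suppose that a $\Theta_{\ell,t}$-free graph has
$n_0\ge t^A$ vertices and at least $C\sqrt t\,n_0^{1+1/\ell}$ edges, $C\geq1$.
Choose a subgraph, with $n$ vertices and $e$ edges, that maximizes
$e/n^{1+\alpha}$. Then
\[
n\geq e/n\ge C\sqrt t\,(n_0n)^{\alpha}\ge\max\{C\sqrt t\,n^{1/\ell},\,t^{\alpha A}\}.
\]
In particular $n\ge M$ for large $A$. Let $X$ consist of $\lceil n/M\rceil$
vertices of largest degree, and split the other vertices into $M$ sets of size at
most $|X|$. By maximality, $X$ together with any one of these sets spans at most
$(4/M)^{1+\alpha}e$ edges. So at most $e/2$ edges meet $X$. Delete them. All degrees
are now at most $\Delta:=2Me/n$, and some bipartite subgraph has at least
$e/4=n\Delta/(8M)$ edges. For large $A$ and $C$ this contradicts
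Proposition~\ref{prop-reg} with $\kappa=1/(8M)$.
\end{proof}

Until the end of Section~\ref{sec-small}, $G$ is as in Proposition~\ref{prop-reg},
with sides $L$ and $R$. Constants may depend on $\kappa$. Since $t\geq2$ and $A'$
is at our disposal, we may assume that $\Delta$ exceeds each of the finitely many
quantities of size $t^{O(1)}$ that occur below.

An \emph{$i$-path} is a path with $i$ edges, listed from its first vertex to its
last. For $i\geq2$, a \emph{$(q,i)$-bundle} is a set of $q$ internally disjoint
$i$-paths with the same first vertex and the same last vertex. A \emph{packing} is
a family of bundles no two of which share a path.

Consider a family of paths of length at most $\ell$ that is closed under taking
subpaths. Let $N(i)$ be the largest number of its $i$-paths with given ends.
Suppose that it contains no $(q,i)$-bundle. Then a maximal bundle between two
vertices has fewer than $q\ell$ inner vertices, and every $i$-path of the family
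with these ends passes through one of them. Hence
\begin{equation}\label{rec}
N(1)\le1,\qquad N(i)\le q\ell\sum_{a=1}^{i-1}N(a)N(i-a).
\end{equation}

Put $K=4\ell t$. Bundles of this size are rare.

\begin{lem}\label{lem-large}
For $2\le i\le\ell$, a packing of $(K,i)$-bundles has at most $2n\Delta^{i-1}$
members.
\end{lem}
\begin{proof}
Suppose that $b>2\Delta^{i-1}$ of the bundles start at $x$. Form a bipartite graph
between these bundles and the $(i-1)$-paths starting at $x$. Join a bundle $\beta$,
with last vertex $y(\beta)$, to a path $Q$, with last vertex $z(Q)$, if $Q$
followed by $y(\beta)$ belongs to $\beta$. This graph has $Kb$ edges. Repeatedly
delete bundles of degree less than $K/2$ and paths of degree less than $K$. At most
$Kb/2+K\Delta^{i-1}<Kb$ edges are lost, so a nonempty graph remains.

The neighbors of a bundle are disjoint apart from $x$, and the neighbors of a path
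have distinct last vertices. So, given a set $W$ of at most $\ell t$ vertices, we
can step from $\beta$ to a path $Q$ with $Q-x$ disjoint from $W$, and from $Q$ to a
bundle $\beta$ with $y(\beta)\notin W$. Each step follows the edge $y(\beta)z(Q)$
of $G$.

Fix a start $v$, of the form $y(\beta)$ if $i$ is even and of the form $z(Q)$ if
$i$ is odd. After $\ell-i+1$ steps we are at some $z(Q)$, and we return along $Q$
to $x$. Do this $t$ times, always avoiding the vertices used so far. We obtain a
$\Theta_{\ell,t}$ with ends $v$ and $x$, a contradiction.
\end{proof}

For each $2\le i\le\ell$ fix a maximal packing of $(K,i)$-bundles. Call a path of
length at most $\ell$ \emph{light} if none of its subpaths, read in either
direction, occurs in these packings. By Lemma~\ref{lem-large} only
$O(tn\Delta^{\ell-1})$ of the $\ell$-paths are not light. By maximality no
$(K,i)$-bundle consists of light paths. So \eqref{rec} shows that two vertices are
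joined by at most
\[
\Lambda:=(\ell^2K)^\ell
\]
light paths of any one length.

We use the following form of F\"uredi's lemma~\cite{F83}. The proof is included
because we need a bound polynomial in $\sigma$.

\begin{lem}\label{lem-fur}
Let $\FF$ be a nonempty family of tuples of vertices with coordinate set $I$, where
$|I|\le r$, and let $\sigma\ge2r$. There are a subfamily $\FF^*$ with
$|\FF^*|\ge(2^{r+1}r\sigma)^{-2^r}|\FF|$ and a family $\JJ$ of subsets of $I$,
containing $I$ and closed under intersection, such that
\begin{enumerate}
\item[(a)] the set of coordinates in which two members of $\FF^*$ agree belongs to
$\JJ$;
\item[(b)] for every $F\in\FF^*$, $J\in\JJ$ and set $W$ of at most $\sigma$
vertices, some $F'\in\FF^*$ agrees with $F$ on $J$ and has no other entry in $W$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $\GG=\FF$. Let $\JJ$ consist of $I$ and the agreement sets of pairs of
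members of $\GG$. A \emph{$J$-class} is the set of all remaining members with given
entries on $J$. As long as there are $J\in\JJ\setminus\{I\}$, a nonempty $J$-class,
and a set $W$ of at most $\sigma$ vertices such that every member of the class has
an entry from $W$ outside $J$, delete the class and charge it to $J$.

If at least half of $\GG$ survives, let $\FF^*$ be the survivors. Then (a) and (b)
hold. Let $J,J'\in\JJ$ and $F\in\FF^*$. Use (b) to choose $F'$ that agrees with $F$
on $J$ and otherwise avoids $F$. Then choose $F''$ that agrees with $F$ on $J'$ and
otherwise avoids $F$ and $F'$. The members $F'$ and $F''$ agree exactly on
$J\cap J'$, so $J\cap J'\in\JJ$.

Otherwise some $J$ is charged with at least $|\GG|/2^{r+1}$ members. In each class
charged to $J$, at least a $1/(r\sigma)$ fraction of the members have the same
vertex in one coordinate outside $J$. Keep only these. Different classes differ on
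$J$, so $J$ is no longer an agreement set. Repeat with the smaller family. This can
happen at most $2^r-1$ times.
\end{proof}

The members of $\JJ$ are called \emph{closed}, and $\cl X$ is the smallest closed
set containing $X$. By (a), members of $\FF^*$ that agree on $X$ agree on $\cl X$.

Fix the constants $c_0=(\kappa/12)^\ell$, $\varepsilon=c_0/(12\ell^3)$ and
$r=3\ell^2$, and put
\[
\eta(\sigma)=\tfrac{\varepsilon}{2}\,(2^{r+1}r\sigma)^{-2^r},\qquad
\gamma=\eta(\Lambda).
\]
We apply Lemma~\ref{lem-fur} to a packing $\FF$ of at least
$\varepsilon n\Delta^i/2$ bundles, each made of $q\le3\ell$ light $i$-paths. A
bundle is regarded as a tuple with coordinates $x$, $y$ and $p^a_b$
($1\le a\le q$, $0<b<i$). Its $a$th path is $p^a_0p^a_1\dots p^a_i$, where
$p^a_0=x$ and $p^a_i=y$. We always take $\Lambda\le\sigma\le t^{O(1)}$, so that
\begin{equation}\label{size}
|\FF^*|\ge\eta(\sigma)n\Delta^i>n\Delta^{i-1}.
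\end{equation}
Since $\FF$ is a packing, a member is determined by its $a$th path, for any $a$.

\begin{lem}\label{lem-closed}
\begin{enumerate}
\item[(i)] A closed set that contains $x$ and $p^a_b$ contains
$p^a_0,\dots,p^a_b$.
\item[(ii)] If the coordinates in $X$ form a path with $s<i$ edges and $x\in X$,
then $p^a_{s+1}\notin\cl X$ for every $a$.
\end{enumerate}
\end{lem}
\begin{proof}
If (i) fails, then Lemma~\ref{lem-fur}(b) gives $\Lambda+1$ different light
$b$-paths with the same ends. If (ii) fails, then by (i) the entries on $X$
determine the first $s+1$ edges of the $a$th path. Thus
$|\FF^*|\le n\Delta^s\Delta^{i-s-1}$, contrary to \eqref{size}.
\end{proof}

\section{Excluding bundles of bounded size}\label{sec-small}

A \emph{block} is a copy of $K_{h,\lceil\gamma\Delta\rceil}$ in $G$. Its
\emph{small side} is the side with $h$ vertices.

\begin{lem}\label{lem-short}
Let $2\le i\le h$. Suppose that a subgraph $G'$ contains a packing of at least
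$\varepsilon n\Delta^i$ $(3\ell,i)$-bundles of light paths. Then $G'$ contains a
block whose small side consists of next-to-last vertices of paths of the packing.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem-fur} with $\sigma=\Lambda$. Put $j=i-1$, $z_a=p^a_j$ and
$J_a=\cl\{x,z_a\}$. By Lemma~\ref{lem-closed}, $J_a$ contains
$p^a_0,\dots,p^a_j$ but not $y$. Say that $a$ \emph{controls} $b$ if $z_b\in J_a$.

Suppose that some $a$ controls $h$ indices, itself included. By \eqref{size}, at
least $\gamma\Delta$ members of $\FF^*$ share the first $j$ edges of their $a$th
path. They agree on $J_a$ and have distinct entries $y$. This gives the block.

Otherwise, join two indices if one controls the other. This graph has $3\ell$
vertices and average degree at most $2h-4$, so it has three independent vertices,
say $1,2,3$. We shall reach a contradiction by finding a $\Theta_{\ell,t}$.

Its paths are built one after another. Let $W$ consist of the two ends and the
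vertices of the paths already built. For distinct $a,b\in\{1,2,3\}$, a \emph{move
from $a$ to $b$} replaces the current member $F$ by a member $F'$ that agrees with
it on $J_a$. The other entries are \emph{renewed}: they avoid $W$ and all entries
of the members met earlier while building the current path. Lemma~\ref{lem-fur}(b)
allows this, as at most $\ell t+\ell r\le\Lambda$ vertices have to be avoided. Both
$y$ and $z_b$ are renewed, and $z_a(F)\,y(F')\,z_b(F')$ is a $2$-path. Fix
$F_0\in\FF^*$.

\medskip\noindent{\it The case $i\ge3$.}
The set $U=J_1\cap J_2\cap J_3$ is closed. For $a\le3$ it meets the $a$th path in
$p^a_0,\dots,p^a_{c_a}$, where $0\le c_a<j$. Two of the $c_a$ have the same parity,
say $c_1$ and $c_2$. If $c_1+c_2>0$, put $U'=U$ and $b=c_1$. If $c_1=c_2=0$, put
$U'=\cl\{x,p^1_2\}$ and $b=2$. By Lemma~\ref{lem-closed}, in either case $U'$
contains $p^2_{c_2}$ and meets the first path in $p^1_0,\dots,p^1_b$. Also $b+c_2$
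is even and positive. The ends of the theta graph are the distinct vertices
\[
u=p^1_b(F_0),\qquad w=p^2_{c_2}(F_0).
\]
Put $m=h-j+(b+c_2)/2\ge2$. Choose a sequence $a_0=1,\,a_1=3,\,\dots,\,a_m=2$ in
$\{1,2,3\}$ with consecutive terms distinct.

Take a member that agrees with $F_0$ on $U'$ and whose other entries avoid $W$.
Follow its first path from $u$ to $z_1$. Make the $m$ moves from $a_{s-1}$ to
$a_s$, $s=1,\dots,m$. Then follow the second path of the last member from $z_2$
back to $p^2_{c_2}$. This coordinate lies in $U$, so no move has changed it, and we
arrive at $w$. The walk has length $(j-b)+2m+(j-c_2)=\ell$.

We check that its inner vertices are distinct and avoid $W$. Those on the first
path have coordinates outside $U'$. Those visited in a move have just been renewed.
A coordinate $p^2_c$ with $c_2<c\le j$ lies in $J_2$ but not in $U$. So it lies
outside $J_1$ or outside $J_3$, and it is renewed in the first or the second move.
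Hence all inner vertices avoid $W$. Entries in different coordinates are distinct
throughout the construction. The only coordinates used repeatedly are
$y,z_1,z_2,z_3$, and they are renewed between uses. So the walk is a path, and $t$
rounds give a $\Theta_{\ell,t}$.

\medskip\noindent{\it The case $i=2$.}
Put $V=\cl\{z_1,z_2\}$. Suppose first that $x\notin V$. Take a member that agrees
with $F_0$ on $V$ and whose other entries avoid $W$. Start at $z_1(F_0)$ and make
$h-1$ moves, alternating between the indices $1$ and $2$. The entry $x$ does not
change, and it avoids $W$. Go to it, and then to $z_2(F_0)$. This is a new
$\ell$-path, and $t$ rounds give a $\Theta_{\ell,t}$.

Suppose next that $x\in V$ and $y\notin V$. For $a=1,2$ we have
$x\notin\cl\{y,z_a\}$, since otherwise $|\FF^*|\le n\Delta$. As $x\in V$, it
follows that $z_{3-a}\notin\cl\{y,z_a\}$. So the preceding paragraph applies with
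$x$ and $y$ interchanged and with $\cl\{y,z_a\}$ in place of $J_a$.

Finally, suppose that $x,y\in V$. Then a member is determined by $(z_1,z_2)$. At
least $\gamma\Delta^2$ members have the same entry $x$, and at most $\Lambda$ of
them have any one entry $y$. Keep one member for each $y$. Their pairs $z_1z_2$
form a graph $\Gamma$ on at most $\Delta$ vertices with at least $\delta\Delta^2$
edges, where $\delta=\gamma/(2\Lambda)$. The graph obtained by subdividing every
edge of $\Gamma$ once is contained in $G$.

Now $\Gamma$ has a subgraph of minimum degree at least $\delta\Delta$. So some two
vertices are joined in $\Gamma$ by at least $(\delta/2)^h\Delta^{h-1}$ paths of
length $h$. Any other vertex lies on at most $h\Delta^{h-2}$ of them. Since
$(\delta/2)^h\Delta>th^2$, we can choose $t$ internally disjoint ones greedily.
Their subdivisions form a $\Theta_{\ell,t}$.
\end{proof}

Let $G_R$ be the graph formed by the edges of all blocks with small side in $R$.
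Define $G_L$ in the same way. Paths in $G_R$ can be lengthened. Put
\[
B=\lceil2K/\gamma\rceil,\qquad \sigma_0=\Lambda+(B+1)\ell t .
\]

\begin{lem}\label{lem-stretch}
There are no distinct vertices $u,w$ and even $\lambda\le\ell$ with the following
property. For every set $W$ of at most $\sigma_0$ vertices, $G_R$ contains a
$\lambda$-path from $u$ to $w$ that has an inner vertex in $R$ and no inner vertex
in $W$.
\end{lem}
\begin{proof}
Call two distinct vertices \emph{twins} if they have at least $\gamma\Delta$ common
neighbors in $G$. We claim that every vertex $v$ has fewer than $B$ twins.
Otherwise there are at least $B\gamma\Delta\ge K(B+\Delta)$ edges between $B$ twins
of $v$ and the neighborhood of $v$. They contain a subgraph of minimum degree at
least $K$. From one twin in this subgraph we greedily draw $t$ paths of length
$\ell-1$, disjoint apart from their first vertex. They end at neighbors of $v$,
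which gives a $\Theta_{\ell,t}$. This proves the claim.

Suppose that $u,w,\lambda$ exist. Again we build $t$ paths one after another. Let
$W_0$ consist of $u$, $w$ and the vertices used so far. Let $W$ consist of $W_0$
and all twins of its vertices. Take a $\lambda$-path $P$ as in the statement. Let
$v_0\in R$ be an inner vertex of $P$, preceded by $v$.

The edge $vv_0$ lies in a block with $v_0$ on the small side. The other vertices of
that side are twins of $v_0$, so they avoid $W_0$. At most $\lambda/2$ inner
vertices of $P$ lie in $R$. Hence the small side contains $m=h-\lambda/2$ vertices
$v_1,\dots,v_m$ outside $P$. Choose distinct $b_1,\dots,b_m$ on the large side,
outside $W_0$ and $P$. Replace the edge $vv_0$ by the path
$v\,v_m\,b_m\cdots v_1\,b_1\,v_0$. The result is a new $\ell$-path from $u$ to $w$,
and $t$ rounds give a $\Theta_{\ell,t}$.
\end{proof}

\begin{lem}\label{lem-long}
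For $3\le i<\ell$, a packing of $(2,i)$-bundles of light paths in $G_R$ has fewer
than $\varepsilon n\Delta^i$ members.
\end{lem}
\begin{proof}
Suppose otherwise. If $i$ is odd, we keep at least half of the bundles and reverse
them if necessary, so that they all end in $R$. Apply Lemma~\ref{lem-fur} with
$\sigma=\sigma_0$. Put $s=\max\{2,\,2i-\ell\}$. Then $s$ is even and $s\le i-1$.

For $0\le\alpha,\beta\le s$ write
\[
[\alpha,\beta]=\{p^1_0,\dots,p^1_\alpha\}\cup\{p^2_0,\dots,p^2_\beta\}.
\]
We claim that some closed set $[\alpha,\beta]$ has $\alpha+\beta$ even and at least
$s$.

To each closed set $[\alpha,\beta]$ with $\alpha+\beta\ge s$ assign the interval of
integers
\[
\{a:\ [a,s-a]\subseteq[\alpha,\beta]\}=\{s-\beta,\dots,\alpha\}.
\]
It has $\alpha+\beta-s+1$ elements. By Lemma~\ref{lem-closed}, the closure of
$[a,s-a]$ has the form $[\alpha,\beta]$ with $\alpha,\beta\le s$. So the union of
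the intervals is $\{0,\dots,s\}$. Closed sets are closed under intersection, so
every nonempty intersection of these intervals is again one of them. If the claim
were false, all of them would have even size. By inclusion and exclusion, so would
their union. But $s+1$ is odd, and the claim follows.

Take such a closed set and a member $F_0\in\FF^*$. The vertices
$u=p^1_\alpha(F_0)$ and $w=p^2_\beta(F_0)$ are distinct. Every member that agrees
with $F_0$ on $[\alpha,\beta]$ contains a path from $u$ through $y$ to $w$ of even
length $\lambda=2i-\alpha-\beta\le\ell$. By Lemma~\ref{lem-fur}(b), its inner
vertices can be made to avoid any $\sigma_0$ given vertices. If $i$ is odd, the
inner vertex $y$ lies in $R$. If $i$ is even, then $s\le i-2$ and $\lambda\ge4$, so
again some inner vertex lies in $R$. This contradicts Lemma~\ref{lem-stretch}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reg}]
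Let $G_\circ$ consist of the edges that lie in no block. One of $G_\circ$, $G_R$,
$G_L$ has at least $\kappa n\Delta/3$ edges. Call it $G'$. By symmetry we may assume
that $G'=G_\circ$ or $G'=G_R$.

Repeatedly deleting vertices of degree less than $\kappa\Delta/6$ from $G'$ leaves
at least $\kappa n\Delta/6$ edges. Therefore $G'$ has at least $c_0n\Delta^\ell$
paths of length $\ell$ that start, and hence end, in $R$.

We choose some maximal packings of bundles of light paths in $G'$.
\begin{itemize}
\item If $G'=G_\circ$, take one of $(3\ell,i)$-bundles for each $2\le i\le h$. Each
has fewer than $\varepsilon n\Delta^i$ members, by Lemma~\ref{lem-short}.
\item If $G'=G_R$, take one of $(2,i)$-bundles for each $3\le i<\ell$. Each has
fewer than $\varepsilon n\Delta^i$ members, by Lemma~\ref{lem-long}. Take also one
of $(3\ell,2)$-bundles with middle vertices in $L$. It has fewer than
$\varepsilon n\Delta^2$ members. Indeed, otherwise Lemma~\ref{lem-short} gives a
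block in $G_R$ with small side in $L$, and two vertices of that side contradict
Lemma~\ref{lem-stretch} with $\lambda=2$.
\end{itemize}
Call a light path in $G'$ \emph{good} if none of its subpaths occurs in these
packings. At most $3\ell^3\varepsilon n\Delta^\ell=c_0n\Delta^\ell/4$ light
$\ell$-paths of $G'$ are not good. So at least $c_0n\Delta^\ell/2$ good
$\ell$-paths have both ends in $R$. Good paths contain no bundle of a packed type,
and no $(K,i)$-bundle. We count them with \eqref{rec}.

Let $G'=G_\circ$. We may take $q=3\ell$ for $i\le h$ and $q=K$ for $i>h$. By
induction, $N(i)=O(t^{\max\{0,\,i-h\}})$. Hence $N(\ell)=O(t^h)$.

Let $G'=G_R$. Two vertices are joined by $O(t)$ good $2$-paths with middle in $R$,
and by $O(1)$ good $2$-paths with middle in $L$. For $3\le i<\ell$ we may take
$q=2$. The induction behind \eqref{rec} now shows that for $i<\ell$ the number of
good $i$-paths with given ends is $O(t^\rho)$, where $\rho$ is the number of their
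inner vertices in $R$. An $\ell$-path with ends in $R$ has $h-1$ inner vertices in
$R$. One more step, with $q=K$, shows that two vertices of $R$ are joined by
$O(t^h)$ good $\ell$-paths.

In both cases $c_0n\Delta^\ell/2=O(t^hn^2)$, that is,
$\Delta=O(\sqrt t\,n^{1/\ell})$.
\end{proof}

\section{Multiplying one side of a random bipartite graph}\label{sec-lower}

Replacing the vertices on one side of a bipartite graph by several copies goes back
at least to Lazebnik, Ustimenko and Woldar~\cite{LUW}. It also gives the lower
bounds for Berge cycles discussed in~\cite{FO}.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Put $N=\lfloor n/3\rfloor$ and $\tau=\lfloor t/C_1\rfloor$, where $C_1=C_1(\ell)$
is chosen at the end. For large $C$, the number $n$ is large and
$\log N\le\tau\le N^{1/(2\ell)}$. Take sets $L$ and $R$ with $|L|=N$ and
$|R|=\lceil N/\tau\rceil$. Join each pair in $L\times R$ independently with
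probability $N^{1/\ell}/\sqrt{|L||R|}$. With probability tending to $1$, the
resulting graph $G_0$ has at least $N^{1+1/\ell}/(2\sqrt\tau)$ edges.

In this proof a cycle through $u$ counts as a path from $u$ to $u$. The expected
number of $i$-paths from $u$ to $w$ is at most
\[
\mu_i:=\tau N^{i/\ell-1}.
\]
The paths of a bundle share no edge. So the probability of a $(q,i)$-bundle from
$u$ to $w$ is at most $\mu_i^q/q!$. This is at most $N^{-3}$ for $i<\ell$ and
$q=6\ell$, and also for $i=\ell$ and $q=8\tau$. We can therefore fix a $G_0$ with
the stated number of edges and none of these bundles. By the argument for
\eqref{rec}, any $u$ and $w$ are joined by $O(1)$ paths of length less than $\ell$
and by $O(\tau)$ paths of length $\ell$.

Replace each vertex of $R$ by $\tau$ copies with the same neighbors. The new graph
has at most $n$ vertices and at least $\sqrt\tau N^{1+1/\ell}/2$ edges. Consider
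internally disjoint $\ell$-paths between two of its vertices, and let $u,w$ be the
corresponding vertices of $G_0$. They lie on the same side, and they may coincide
if that side is $R$. Let $Z$ consist of $u$, $w$ and all vertices on paths of length
less than $\ell$ from $u$ to $w$. Then $|Z|=O(1)$. So only $O(\tau)$ of our paths
have an inner vertex that corresponds to a vertex of $Z$.

Each remaining path projects to a walk in $G_0$ whose inner vertices avoid $Z$. We
claim that they are distinct. If $u\ne w$, a repetition would give a shorter path
from $u$ to $w$ within the walk. It has an inner vertex, which lies in $Z$. If
$u=w$, the first and last inner vertices are distinct vertices of $L$. A repetition
would then give a shorter cycle through them and $u$, so they would lie in $Z$.

Thus these projections are $\ell$-paths from $u$ to $w$. They are different from
each other, since each has an inner vertex in $L$. So there are $O(\tau)$ paths
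altogether, which is less than $t$ for a suitable $C_1$.
\end{proof}

\section{Ordered graphs whose short cycles are blocked}\label{sec-eft}

We analyze the greedy spanner of~\cite{BDPW}. The sets $F_e$, the alternating paths
and Lemma~\ref{lem-disp} are taken from~\cite{BP,BDR}. The new ingredient is
Lemma~\ref{lem-lead}.

\begin{proof}[Proof of Theorem~\ref{thm-eft}]
Start with an empty graph $H$ and examine the edges in order of weight. Add $e=uv$
if there is a set $F_e$ of at most $f$ edges of $H$ such that $\dist_{H-F_e}(u,v)$
exceeds $2k-1$ times the weight of $e$. The result is an $f$-EFT
$(2k-1)$-spanner. Write $g<e$ if $g$ was added before $e$. Then
\begin{equation}\label{block}
\text{every cycle of length at most $2k$ with largest edge $e$ meets $F_e$.}
\end{equation}

Let $H$ have $m$ edges and put $\Delta=\lceil m/n\rceil$. We may assume that
$\Delta/f$ exceeds a large constant depending on $k$. Split the vertices, sharing
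out their edges, so that all degrees are at most $\Delta$. Adding isolated vertices,
we obtain a graph with $N=3n$ vertices. Its cycles come from closed trails of $H$,
and these decompose into cycles. So \eqref{block} still holds.

Delete the edges that belong to more than $2f$ of the sets $F_e$. The remaining set
$E_0$ has at least $m/2\ge N\Delta/12$ edges. From now on all walks lie in $E_0$.
Two edges $e,g$ \emph{clash} if $g\in F_e$ or $e\in F_g$. An edge clashes with at
most $3f$ others. A path is \emph{clean} if no two of its edges clash. Building a
walk edge by edge, we see that for $j\le k$
\begin{equation}\label{dirty}
\text{at most $4k^2fN\Delta^{j-1}$ walks of length $j$ are not clean paths.}
\end{equation}

\begin{lem}\label{lem-disp}
Let $j\le k$. At most $4kf$ edges occur as the largest edge of a clean $j$-path
between two given vertices.
\end{lem}
\begin{proof}
Let $P_0$ be such a path whose largest edge $e_0$ is as small as possible. Let $P$
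be another one, with largest edge $e\ne e_0$. Then $e$ is larger than every edge of
$P_0$. So $P\cup P_0$ contains a cycle of length at most $2k$ with largest edge
$e$. This cycle meets $F_e$ by \eqref{block}. As $P$ is clean, $e$ clashes with an
edge of $P_0$. This leaves at most $3kf$ choices for $e$.
\end{proof}

A walk of odd length $j$ is \emph{alternating} if its edges satisfy
$e_1<e_2>e_3<\dots>e_j$. For $j\ge3$ its largest edge is in an even position, and
deleting it leaves two alternating walks. Put $D=8k^2f$. Choose the largest edge,
its direction and its position, and use induction. For odd $j\le k$ we obtain that
\begin{equation}\label{odd}
\text{at most $D^{(j-1)/2}$ clean alternating $j$-paths have given ends.}
\end{equation}

Put $\theta=1/(100k)$. Obtain $E_{i+1}$ from $E_i$ by deleting, at every vertex,
the $\lceil\theta\Delta\rceil$ smallest and the $\lceil\theta\Delta\rceil$ largest
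edges of $E_i$ (all of them if there are too few). Each round removes at most
$4\theta N\Delta$ edges, so $|E_k|\ge N\Delta/24$. At each of its ends, an edge of
$E_{i+1}$ meets at least $\theta\Delta$ smaller and at least $\theta\Delta$ larger
edges of $E_i$.

A $2$-path $uvw$ in $E_{k-1}$ is \emph{descending} if $uv>vw$. Group the descending
paths by their first and last vertices, and order each group by the first edge. Put
\[
c=\theta^2/50,\qquad \nu=\bigl\lfloor\sqrt{D/c}\bigr\rfloor+1=O(\sqrt f).
\]
A descending path is \emph{leading} if it is among the $\nu$ largest of its group.
Every other descending path has an $a$th successor in its group for each
$1\le a\le\nu$.

\begin{lem}\label{lem-lead}
There are at least $cN\Delta^2$ leading paths.
\end{lem}
\begin{proof}
Suppose not. There are at least $\theta^2N\Delta^3/12$ alternating walks $P=xuvy$
in $E_{k-1}$, as the middle edge can be any edge of $E_k$ in either direction. Fix
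$1\le a,b\le\nu$.

The path $vux$ is descending. If it is not leading, let $vu'x$ be its $a$th
successor. Then $u'v>uv>vy$, so $u'vy$ is descending. If this path is not leading,
let $u'v'y$ be its $b$th successor. We have $u'v'>u'v>u'x$ and $u'v'>v'y$. So
\[
P_{ab}:=xu'v'y
\]
is an alternating walk.

The maps $P\mapsto xu'vy$ and $xu'vy\mapsto P_{ab}$ are injective where they are
defined. Each of the two steps therefore fails for at most $cN\Delta^3$ walks $P$.
By \eqref{dirty}, there are at most $cN\Delta^3$ further walks $P$ for which
$P_{ab}$ is not a clean path. Since $\theta^2/12\geq4c$, the walk $P_{ab}$ is a
clean path for at least $cN\Delta^3$ choices of $P$.

There are at most $N\Delta^3$ walks of length $3$. So for some $P$ this happens for
at least $c\nu^2>D$ pairs $(a,b)$. These paths $P_{ab}$ are distinct and have the
same ends. This contradicts \eqref{odd} with $j=3$.
\end{proof}

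Call a walk with edges $e_1,\dots,e_j$ \emph{special} if $j$ is even,
$e_1,\dots,e_{j-1}$ form an alternating walk, and $e_{j-1},e_j$ form a leading
path. At most $\nu$ special $2$-paths have given ends. For $j\ge4$ we have
$e_{j-2}>e_{j-1}>e_j$, so the largest edge is in an even position at most $j-2$.
Deleting it leaves an alternating walk and a special walk. By
Lemma~\ref{lem-disp}, \eqref{odd} and induction, at most $\nu D^{(k-2)/2}$ clean
special $k$-paths have given ends.

On the other hand, start from a leading path and choose
$e_{k-2}\in E_{k-2},\dots,e_1\in E_1$ in turn, each larger or smaller than the
previous one as required. By Lemma~\ref{lem-lead} this gives at least
$c\theta^{k-2}N\Delta^k$ special walks of length $k$. Since $\Delta/f$ is large,
\eqref{dirty} shows that at least half of them are clean paths. Therefore
\[
\tfrac12c\theta^{k-2}N\Delta^k\le N^2\nu D^{(k-2)/2}=O(N^2f^{(k-1)/2}).
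\]
Hence $m\le n\Delta=O(f^{1/2-1/(2k)}n^{1+1/k})$, which proves \eqref{eft}.
\end{proof}

\end{document}
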